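\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sh}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\av}{av}

\begin{document}

\title{Response function and temporal decorrelation in randomly forced
3-D turbulence, without closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean response function $G(k,t)$ of the randomly forced three
dimensional Navier--Stokes equation equals, up to an explicit error, the
characteristic function $\langle e^{-itk\cdot u}\rangle$ of the one-point
velocity. For a $k^{-3}$ forcing spectrum the energy inequality alone makes the
error vanish on the sweeping time scale when
${\rm Re}^{2/3}\ll kL\ll{\rm Re}$, a window which overlaps the inertial range.
If the energy spectrum lies below a power law steeper than $k^{-3/2}$, the
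result extends to all inertial wavenumbers. The complex effective viscosity
follows in closed form. Oscillations of the response are governed by the
one-point velocity distribution, and their period scales as $k^{-1}$. We also
prove that a $k^{-5/3}$ upper bound on the spectrum makes the velocity
correlation function fall by a fixed fraction within one sweeping time, which
excludes data collapse with $z=2/3$.
\end{abstract}

\maketitle

Two time scales compete at a wavenumber $k$ in the inertial range
$L^{-1}\ll k\ll k_d$ of homogeneous turbulence. Here $L$ is the integral scale,
$k_d=(\epsilon/\nu^3)^{1/4}$, $\epsilon$ is the power input and $\nu$ is the
viscosity. Kolmogorov's dimensional argument \cite{k41} gives the turnover time
$\epsilon^{-1/3}k^{-2/3}$, and renormalisation group treatments of the randomly
forced Navier--Stokes (NS) equation \cite{rg} give the matching dynamic exponent
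$z=2/3$. Kraichnan \cite{kr64} and Tennekes \cite{tennekes} argued that a fixed
observer sees instead the sweeping time $(kU)^{-1}$, where $U$ is the rms
velocity, so that $z=1$. Sain \cite{sain} reported from a simulation that the
two-time velocity correlation oscillates as it decays, even without a mean flow.
He explained this by a one-loop calculation of the response function, in which
the effective viscosity is complex and the period scales as $k^{-2/3}$.

Here we replace that calculation by a proof, for the same forcing spectrum in a
periodic box. We determine the response function, with the error bound
(\ref{main}) below. This gives the effective viscosity (\ref{visc}) and shows
which oscillations are possible. In the upper part of the inertial range no
assumption on the statistics of the flow is needed. For the correlation function
we prove the decorrelation bound (\ref{drop}).

The formula we obtain has long been expected. It is exact in Kraichnan's model of
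advection by a uniform random velocity \cite{kr64}, and $z=1$ also arises in
self-consistent closures with power-law forcing \cite{mou}. The most systematic
derivation from the NS equation is a large-$k$ expansion of the functional
renormalisation group flow \cite{tarpin}, which gives a Gaussian in $kt$ at short
times but no error bound. Gorbunova et al.\ \cite{gorbunova} express the
correlation through the characteristic function of the particle displacement, by
assuming that the displacement is independent of the small scales. Simulations
support the sweeping scaling of both functions
\cite{gorbunova,carini,matsumoto}. The rigorous results closest to ours are those
of Isett \cite{isett} and of Drivas et al.\ \cite{drivas}. They assume H\"older
regularity or structure function scaling, and bound from above the time
derivative along the coarse-grained flow. Such bounds also hold for a time
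independent flow, so they cannot show that a two-time function decays. We know of
no earlier proof of the form of the response function in the inertial range.

We work in a periodic box of side $2\pi$ and write $u=\sum_ku_ke^{ik\cdot x}$,
$k\in\mathbb{Z}^3\setminus\{0\}$, so there is no mean flow. The equation of motion
is
\begin{equation}
du_k+\big[\nu|k|^2u_k+iP(k)(u\otimes u)_k\,k\big]dt=dW_k,\qquad
\E[dW_k\,dW_k^\dagger]=D(|k|)P(k)\,dt .
\label{ns}
\end{equation}
Here $P(k)$ is the transverse projector and $\sum_kW_ke^{ik\cdot x}$ is a real
Wiener process whose distinct modes are uncorrelated. Brackets
$\langle\cdot\rangle$ denote the expectation $\E$ combined with the average over
the box. Probabilities and the norms $\|f\|_p=\langle|f|^p\rangle^{1/p}$ refer to
this combined measure.

By a \emph{steady state} we mean a real, divergence-free solution of (\ref{ns})
with $U=\|u\|_2<\infty$ which is jointly stationary with the increments of $W$.
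The increments after time $t$ must be independent of the past $\mathcal F_t$ of
$u$ and $W$. We assume neither smoothness nor uniqueness. If
$\epsilon=\sum_kD(|k|)$ is finite, limits of stationary Galerkin approximations
provide steady states \cite{flandoli}, and these obey the energy inequality
\begin{equation}
\nu\|\nabla u\|_2^2\le\epsilon .
\label{energy}
\end{equation}

The response function $G=GP$ is the velocity--force cross-correlation. That is,
for every deterministic square integrable matrix function $F$,
\begin{equation}
\E\Big[u_k(\tau)\Big(\int_0^\tau F(\tau-s)\,dW_k(s)\Big)^{\!\dagger}\Big]
=D(|k|)\int_0^\tau G(k,t)F(t)^\dagger dt .
\label{G}
\end{equation}
Novikov's formula \cite{novikov} identifies this with the mean infinitesimal
response, and it is the quantity measured in \cite{carini}. Definition (\ref{G})
makes sense for weak solutions, since it describes an orthogonal projection of
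$u_k(\tau)$. With the Frobenius norm for matrices, Bessel's inequality gives
\begin{equation}
D(|k|)\int_0^\infty|G(k,t)|^2dt\le\E|u_k|^2 .
\label{bessel}
\end{equation}

Fix $K\ge2$ and let $\Sh$ be the shell $K\le|k|<2K$. Put
$\epsilon_K=K^3D(K)>0$ and $\Pi=\sum_{|k|\le3K}D(|k|)$. We require only that
$\kappa^{-1}\le D(q)/D(K)\le\kappa$ for $K/2\le q\le3K$. The sign $\lesssim$
hides a constant depending only on $\kappa$. We call $\delta(q)$, $0<q\le K$, an
\emph{envelope} if
\begin{equation}
\delta(q)^2\ge\sum_k\min(1,|k|^2/q^2)\,\E|u_k|^2 .
\label{env}
\end{equation}
Thus $\delta(q)$ bounds the rms velocity increment over a distance $1/q$, and it
involves nothing but the energy spectrum. For $\tau>0$ write $\delta=\delta(K)$,
$q_j=4^{-j}K$ and
\begin{gather}
\rho=K\delta^2+\nu K^2\delta,\qquad
A=\sum_{j\ge0}q_j\delta(q_j)^2+\nu K^2\delta,\nonumber\\
\eta=\tau K\delta,\qquad \lambda^2=\ln(K+\eta^{-1}),\qquad
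\Theta=\tau\,(KA+K^2\Pi\tau)^{1/2}.
\label{param}
\end{gather}
Note that $\delta\eta\le\tau\rho$ and $\eta\le\Theta$. Finally let
$\varphi(\xi)=\langle e^{-i\xi\cdot u}\rangle$, let $\av$ denote a normalised sum
or integral, and set
\[
\Delta_k^2=\frac1\tau\int_0^\tau|G(k,t)-\varphi(tk)P(k)|^2dt,\qquad
\Delta(K,\tau)=\av_{k\in\Sh}\Delta_k .
\]
Our main result is that \emph{for every steady state, every envelope and all
$\nu,\tau>0$,}
\begin{equation}
\boxed{\ \Delta(K,\tau)\lesssim
\lambda\Big[\rho\,(\tau/\epsilon_K)^{1/2}+\Theta\Big].\ }
\label{main}
\end{equation}

The idea is to follow the shell velocity along the coarse-grained flow. In a time
$\tau$ the force changes it by $\sigma=(\epsilon_K\tau)^{1/2}$, and all other
terms change it by $\rho\tau$, which is much less at short times. The difficulty
is the velocity already present at $t=0$. It is far larger than $\sigma$, and its
displacement depends on the force in an unknown way. We will show that in three
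dimensions the displacement is too smooth to correlate it with the force.

We begin with the filtered equations. Fix a smooth nonincreasing function $\chi$,
equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Then
$\psi(s)=\chi(s)-\chi(4s)$ is supported in $[1/2,3]$ and equals $1$ on $[1,2]$.
Define $w^{(q)}_k=\psi(|k|/q)u_k$, $w=w^{(K)}$ and $v=\sum_jw^{(q_j)}$, so that
$v_k=\chi(|k|/K)u_k$. By (\ref{env}),
\begin{equation}
\|w\|_2+\|u-v\|_2\lesssim\delta,\qquad
\|\nabla^nw\|_2+\|\nabla^nv\|_2\lesssim K^n\delta\quad(n=1,2).
\label{basic}
\end{equation}
Also the increment $u^{[r]}(x)=u(x-r)-u(x)$ obeys
$\|u^{[r]}\|_2\le(2+q|r|)\delta(q)$.

Let $H$ be the Schwartz kernel on $\mathbb R^3$ with symbol $\psi(|k|/q)P(k)$. As
in \cite{cet}, we insert $u(x-r)=u(x)+u^{[r]}(x)$ in the filtered nonlinear term.
Using $\int\nabla H=0$ and $\nabla\cdot u=0$, we get
\[
\int\partial_lH_{ij}(r)\,(u_ju_l)(x-r)\,dr
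=u\cdot\nabla w^{(q)}_i+\int\partial_lH_{ij}(r)\,u^{[r]}_ju^{[r]}_l\,dr .
\]
The last integral has $L^1$ norm $\lesssim q\delta(q)^2$. We use this identity
once with $q=K$ and once summed over $q=q_j$. In both cases, replacing
$u\cdot\nabla$ by $v\cdot\nabla$ costs $\lesssim K\delta^2$ in $L^1$, and the
viscous term is $\lesssim\nu K^2\delta$. Hence
\begin{align}
dw+v\cdot\nabla w\,dt&=R\,dt+\sum_k\psi(|k|/K)e^{ik\cdot x}dW_k,
&\|R\|_1&\lesssim\rho,\label{weq}\\
dv+v\cdot\nabla v\,dt&=a\,dt+\sum_k\chi(|k|/K)e^{ik\cdot x}dW_k,
&\|a\|_1&\lesssim A.\label{veq}
\end{align}

Let $X_t(y)=y+b_t(y)$ solve $\dot X_t=v(X_t,t)$ with $X_0=y$. Since $v$ is a
divergence-free trigonometric polynomial, $X_t$ is adapted, is $C^1$ in time, and
preserves volume in every realisation. In particular $f(X_t)$ has the same
distribution as $f$ for any random field $f$. A superscript $0$ will denote a field
at time $0$. The It\^o product rule turns (\ref{weq}) and (\ref{veq}) into
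\begin{align}
w(X_t,t)&=w^0(y)+J_t+N_t,\label{wlag}\\
v(X_t,t)-u^0(y)&=(v^0-u^0)(y)+\int_0^ta(X_s,s)\,ds+N'_t,\label{vlag}
\end{align}
where
\[
J_t=\int_0^tR(X_s,s)\,ds,\qquad
N_t=\sum_k\psi(|k|/K)\int_0^te^{ik\cdot X_s}dW_k(s),
\]
and $N'$ is defined like $N$ with $\chi$ in place of $\psi$. We have
$\|J_t\|_1\lesssim\rho t$, $\|N_t\|_2^2\lesssim\epsilon_Kt$ and
$\|N'_t\|_2^2\le2\Pi t$.

We need two properties of the trajectories, both measured with the truncated
distance $d(\xi,\xi')=\min(1,K|\xi-\xi'|)$. The first is that they are nearly
straight. Integrate (\ref{vlag}) in time, and use $\min(1,s)^2\le s$ for the term
containing $a$. This gives
\begin{equation}
\|d(b_t,tu^0)\|_2\lesssim Kt\delta+(KAt^2)^{1/2}+Kt(\Pi t)^{1/2}
\lesssim\Theta\qquad(t\le\tau).
\label{straight}
\end{equation}

The second is that nearby points have nearly equal displacements $b=b_\tau$.
Divide the box into dyadic cubes $Q$ of side $\ell_n=2\pi2^{-n}$, for
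$0\le n\le m$, where $K\le2^m<2K$. Call this family $\mathcal Q_n$. We claim that
\begin{equation}
\beta_n^2\equiv\E\av_{Q\in\mathcal Q_n}\av_{y,y'\in Q}d\big(b(y),b(y')\big)^2
\lesssim(K\ell_n\eta)^2 .
\label{pair}
\end{equation}
Indeed, until $|b_s(y)-b_s(y')|$ first reaches $1/K\le\ell_n$, the two
trajectories stay within a distance $3\ell_n$. Therefore
\[
d\big(b(y),b(y')\big)\le K\int_0^\tau
\big|v(X_s(y),s)-v(X_s(y'),s)\big|\,
\mathbf 1\{|X_s(y)-X_s(y')|\le3\ell_n\}\,ds .
\]
Square this and apply the Cauchy--Schwarz inequality in $s$. Then enlarge the
integration to all pairs $y,y'$ in the box, and use volume preservation in each
variable. The result is
\[
\beta_n^2\lesssim K^2\tau^2\ell_n^{-3}\int_{|r|\le3\ell_n}\|v(\cdot+r)-v\|_2^2\,dr
\lesssim K^2\tau^2\ell_n^2\|\nabla v\|_2^2 ,
\]
which proves (\ref{pair}).

To extract $G$ we correlate $w(\tau)$ with a test field built from the force,
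\[
Z(x)=\sum_{k\in\Sh}Z_ke^{ik\cdot x},\qquad
Z_k=\int_0^\tau F(k,\tau-s)\,dW_k(s),\qquad
F(k,t)=\frac{G(k,t)-\varphi(tk)P(k)}{\Delta_k},
\]
with $F=0$ if $\Delta_k=0$. The field $Z$ is real, Gaussian and independent of
$\mathcal F_0$. Its modes are uncorrelated, and $\E|Z_k|^2\lesssim\sigma^2K^{-3}$.
By (\ref{G}), volume preservation and (\ref{wlag}),
\begin{equation}
\sum_{k\in\Sh}D\int_0^\tau\tr(GF^\dagger)\,dt=\langle w(\tau)\cdot Z\rangle
=\big\langle(w^0+J_\tau+N_\tau)\cdot Z(X_\tau)\big\rangle .
\label{three}
\end{equation}

In estimating the three terms we use two standard facts about a trigonometric
polynomial $f$ with wavenumbers at most $2K$. Bernstein's inequality gives
\begin{equation}
|f(\xi)-f(\xi')|\le2\,d(\xi,\xi')\sup|f| .
\label{bern}
\end{equation}
It follows that $\sup|f|$ is at most twice the maximum over a grid of $O(K^3)$
points. If $f$ is centred Gaussian, a union bound then gives
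\begin{equation}
(\E\sup|f|^4)^{1/4}\lesssim\lambda\,\sup_\xi(\E|f(\xi)|^2)^{1/2}.
\label{sup}
\end{equation}
For $f=Z$ the right side is $\lesssim\lambda\sigma$.

The first term of (\ref{three}) is $\E I$, where
$I=\av_yw^0(y)\cdot Z(y+b(y))$. This has the form of the pinning energy of an
elastic medium with displacement $b$ in a random potential. We bound it by a
multiscale version of the Imry--Ma argument \cite{imry}. For $Q\in\mathcal Q_n$
define
\[
\Phi_Q(\xi)=\av_{y\in Q}w^0(y)\cdot Z(y+\xi)
=\sum_{k\in\Sh}e^{ik\cdot\xi}\,Z_k\cdot\av_{y\in Q}w^0(y)e^{ik\cdot y}.
\]
Given $\mathcal F_0$, this is centred Gaussian. By Parseval's identity for
$w^0\mathbf 1_Q$, its variance is
$\lesssim\sigma^2(K\ell_n)^{-3}\av_Q|w^0|^2$. Hence (\ref{sup}) gives
\begin{equation}
\Big(\E\av_{Q\in\mathcal Q_n}\sup|\Phi_Q|^2\Big)^{1/2}
\lesssim\lambda\sigma\delta\,(K\ell_n)^{-3/2}.
\label{Phi}
\end{equation}
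The supremum over all shifts makes the dependence of $b$ on $Z$ irrelevant.

Now put $I_n=\av_{Q\in\mathcal Q_n}\av_{y'\in Q}\Phi_Q(b(y'))$, and let $Q^+$ be
the parent cube of $Q$. Since $\Phi_{Q^+}$ is the mean of $\Phi_Q$ over the eight
children,
\[
I_n-I_{n-1}=\av_{Q\in\mathcal Q_n}\ \av_{y\in Q,\,y'\in Q^+}
\big[\Phi_Q(b(y))-\Phi_Q(b(y'))\big].
\]
From (\ref{bern}), the Cauchy--Schwarz inequality, (\ref{Phi}) and (\ref{pair}),
\begin{equation}
\E|I_n-I_{n-1}|\lesssim\lambda\sigma\delta\,(K\ell_n)^{-3/2}\beta_{n-1}
\lesssim\lambda\sigma\delta\eta\,(K\ell_n)^{-1/2}.
\label{geo}
\end{equation}
These bounds form a geometric series with sum $\lesssim\lambda\sigma\delta\eta$.
This is where we use that the dimension exceeds two.

At the smallest scale,
\[
I-I_m=\av_{Q\in\mathcal Q_m}\av_{y,y'\in Q}
w^0(y)\cdot\big[Z(y+b(y))-Z(y+b(y'))\big].
\]
Since $Z$ and $w^0$ are independent, (\ref{bern}) and (\ref{sup}) give
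$\E|I-I_m|\lesssim\lambda\sigma\delta\beta_m\lesssim\lambda\sigma\delta\eta$. At
the largest scale $Q$ is the whole box, and $\E\Phi_Q(0)=0$. Poincar\'e's
inequality gives $\|b\|_2\le\tau\|v\|_2\le\tau\|\nabla v\|_2\lesssim\eta$, so
$\E|I_0-\Phi_Q(0)|\lesssim\lambda\sigma\delta K^{-3/2}K\eta$. Adding all the
pieces,
\begin{equation}
|\langle w^0\cdot Z(X_\tau)\rangle|\lesssim\lambda\sigma\delta\eta
\le\lambda\sigma\tau\rho .
\label{t1}
\end{equation}

For the second term we have $\|J_\tau\|_1\lesssim\tau\rho$, and also
$\|J_\tau\|_2\lesssim\delta+\sigma$ by (\ref{wlag}). The variable $Z(X_\tau)$ is
distributed as $Z$, so it has Gaussian tails. For a large constant $C$, its part
exceeding $C\lambda\sigma$ in modulus therefore has $L^2$ norm
$\lesssim\sigma e^{-\lambda^2}\le\sigma\eta$. Splitting at this level,
\begin{equation}
|\langle J_\tau\cdot Z(X_\tau)\rangle|
\lesssim\lambda\sigma\tau\rho+(\delta+\sigma)\sigma\eta
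\lesssim\lambda\sigma\tau\rho+\sigma^2\Theta .
\label{t2}
\end{equation}

In the third term we straighten the trajectory. Let $\tilde N$ be $N_\tau$ with
$X_s$ replaced by $y+su^0(y)$, and let $\tilde Z=Z(y+\tau u^0(y))$. It\^o's
isometry and (\ref{straight}) give $\|N_\tau-\tilde N\|_2\lesssim\sigma\Theta$,
while $\|Z(X_\tau)\|_2\lesssim\sigma$. Given $\mathcal F_0$, $\tilde N$ is
Gaussian, so $\|\tilde N\|_4\lesssim\sigma$. H\"older's inequality with exponents
$4,4,2$, together with (\ref{bern}), (\ref{sup}) and (\ref{straight}), then gives
$|\langle\tilde N\cdot(Z(X_\tau)-\tilde Z)\rangle|\lesssim\lambda\sigma^2\Theta$.

The integrands of $\tilde N$ and $\tilde Z$ are $\mathcal F_0$-measurable, so
It\^o's isometry evaluates $\langle\tilde N\cdot\tilde Z\rangle$ exactly. The
increment $dW_k(s)$ carries the phase $e^{-i(\tau-s)k\cdot u^0(y)}$, whose average
is $\varphi((\tau-s)k)$. Thus
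\begin{equation}
\Big|\langle N_\tau\cdot Z(X_\tau)\rangle
-\sum_{k\in\Sh}D\int_0^\tau\varphi(tk)\tr(PF^\dagger)\,dt\Big|
\lesssim\lambda\sigma^2\Theta .
\label{t3}
\end{equation}
Inserting (\ref{t1})--(\ref{t3}) in (\ref{three}) and recalling the choice of $F$,
we find
\[
\tau\sum_{k\in\Sh}D(|k|)\Delta_k\lesssim\lambda(\sigma\tau\rho+\sigma^2\Theta).
\]
The left side is $\gtrsim\sigma^2\Delta(K,\tau)$. This proves (\ref{main}).

We now specialise to the forcing of Ref.~\cite{sain},
$D(q)=2D_0q/(q^2+L^{-2})^2$. We choose units with $D_0=1$, keep $L$ fixed, allow
constants to depend on it, and put ${\rm Re}=1/\nu\ge3$. To make the power input
finite we cut the forcing off at $q={\rm Re}^2$, far beyond $k_d$. For
$2\le K\le{\rm Re}$ we then have $\epsilon_K\asymp1$, $\Pi\asymp\ln K$ and
$\epsilon\asymp\ln{\rm Re}$.

The velocity cannot be small in this model. For a mode with $|k|=1$,
Eq.~(\ref{ns}) gives
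$2\langle|u|\rangle\ge\E|u_k(t)-u_k(0)|\ge\E|W_k(t)|-t(U^2+U)$, and
$\E|W_k(t)|\gtrsim\sqrt t$. Optimising over $t$,
\begin{equation}
\langle|u|\rangle\gtrsim(U^2+U)^{-1},\qquad\text{and hence}\qquad U\gtrsim1 .
\label{Ulow}
\end{equation}

The first consequence of (\ref{main}) needs no statistical hypothesis. \emph{For
every steady state obeying (\ref{energy}), all $2\le K\le{\rm Re}$ and all
$s\ge1$,}
\begin{equation}
\Delta\Big(K,\frac{s}{KU}\Big)\lesssim(s\ln{\rm Re})^{3/2}\,(e_1+e_2),\qquad
e_1=\frac{\rm Re}{K^{3/2}},\quad e_2=\Big(\frac K{\rm Re}\Big)^{1/2}.
\label{uncond}
\end{equation}
To see this, put $\Gamma=(\epsilon/\nu)^{1/2}\ge U$ and use the envelope
$\delta(q)=\min(U,\Gamma/q)$. Then $\eta\ge1/K$, so $\lambda^2\le\ln2K$. Also
$\rho\le\Gamma^2/K+\nu K\Gamma$ and $A\lesssim U\Gamma+\nu K\Gamma$. With
$U\gtrsim1$ we obtain
\[
\rho\sqrt\tau\lesssim s^{1/2}(e_1+e_2)\ln{\rm Re},\qquad
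\Theta\lesssim s^{3/2}\big({\rm Re}^{1/4}K^{-1/2}+{\rm Re}^{-1/4}+K^{-1/2}\big)
\ln{\rm Re}.
\]
Each of the last three terms is at most $(e_1e_2)^{1/2}={\rm Re}^{1/4}K^{-1/2}$,
which proves (\ref{uncond}). The error vanishes as ${\rm Re}\to\infty$ for
\begin{equation}
K={\rm Re}^{\,p},\qquad 2/3<p<1 .
\label{window}
\end{equation}
Since $k_d\gtrsim{\rm Re}^{3/4}$, the exponents $2/3<p<3/4$ belong to the inertial
range.

The rest of the inertial range needs only an upper bound on the spectrum.
\emph{Suppose that $\delta(q)=Bq^{-h}$ is an envelope, with $1/4<h\le1/3$, and that
$K\le{\rm Re}^{3/4}$. Then, with a constant depending also on $B$ and $h$,}
\begin{equation}
\Delta(K,\tau)\lesssim(\tau K^{2-4h})^{1/2}\ln K\qquad\text{for}\quad
(KU)^{-1}\le\tau\le K^{4h-2}.
\label{cond}
\end{equation}
Indeed, here $U\le B$, $\lambda^2\lesssim\ln K$ and $\rho\le A\lesssim K^{1-2h}$.
Hence $\Theta\lesssim\tau K^{1-h}+(\tau K^{2/3})^{3/2}(\ln K)^{1/2}$, and both
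$\tau K^{1-h}$ and $\tau K^{2/3}$ are at most $\tau K^{2-4h}\le1$.

Such an envelope exists whenever the energy spectrum is $O(k^{-1-2h})$. A $k^{-5/3}$
spectrum with logarithmic corrections allows every $h<1/3$. For $h=1/3$ the error
at the sweeping time is $K^{-1/6}\ln K$, and it stays small until $\tau$ is within
logarithmic factors of the turnover time.

We can now compute the effective viscosity $S$. As in Ref.~\cite{sain}, it is
defined by
\[
\mathcal G(k,\omega)=\frac12\tr\int_0^\infty e^{i\omega t}G(k,t)\,dt
=\frac1{-i\omega+|k|^2(\nu+S)} .
\]
\emph{Fix $\zeta$ with ${\rm Im}\,\zeta>0$ and put $\omega=|k|U\zeta$. Let
$K\to\infty$, either in the setting of (\ref{uncond}) and (\ref{window}), or in
that of (\ref{cond}) with $B,h$ fixed. Then, for all but a vanishing fraction of
the modes in $\Sh$,}
\begin{equation}
|k|^2S(k,\omega)=i\omega-i\Big\langle\frac1{\omega-k\cdot u}\Big\rangle^{-1}
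+o(KU).
\label{visc}
\end{equation}

For the proof, let $M=\langle(\zeta-k\cdot u/|k|U)^{-1}\rangle$, so that the
transform of $\varphi(tk)$ is $iM/(|k|U)$. Split the time integral at
$\tau=s/(KU)$ and bound the tail of $G$ by (\ref{bessel}). With constants depending
on $\zeta$,
\[
\av_{k\in\Sh}\big|\,|k|U\mathcal G-iM\big|
\lesssim s\,\Delta(K,\tau)+(KU^3)^{1/2}e^{-s\,{\rm Im}\,\zeta}.
\]
In both regimes $U\le K$ eventually. The right side therefore tends to zero for
$s=3\ln K/{\rm Im}\,\zeta$. By Jensen's inequality,
$|M|\ge|{\rm Im}\,M|\ge{\rm Im}\,\zeta/(1+|\zeta|^2)$, so we may take reciprocals
for all but a vanishing fraction of the modes. Since $\nu K/U\to0$,
Eq.~(\ref{visc}) follows.

The question of oscillations in the limiting response is thus an equal-time,
one-point question. The average of $\varphi(tk)$ over the directions of $k$, which
is $\varphi$ itself when the one-point distribution is isotropic, equals
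\begin{equation}
\Big\langle\frac{\sin(|k||u|t)}{|k||u|t}\Big\rangle\ \ge\
\min_{s>0}\frac{\sin s}s=-0.217\ldots
\label{sinc}
\end{equation}
It changes sign if the distribution of the speed $|u|$ is sufficiently narrow, and
it is positive if $u$ is Gaussian. Its zeros, if any, scale as $1/|k|$. Its
frequency spectrum is a mixture of uniform distributions on the intervals
$|\omega|\le|k||u|$. That spectrum is nonincreasing in $|\omega|$, so it has no
resonance peak at a nonzero frequency.

If $U$ stays bounded as ${\rm Re}\to\infty$, the limiting response is not constant.
In that case (\ref{Ulow}) and the Paley--Zygmund inequality give a number
$\mu\in(0,1)$, independent of ${\rm Re}$, such that
\begin{equation}
{\rm Prob}(|u|\ge\mu U)\ge\mu .
\label{mu}
\end{equation}
The laws of $u$ are then tight and no limit of them is concentrated at $0$. So $G$
varies by an amount of order one over times of order $1/K$, and its dynamic
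exponent is $z=1$.

We turn to the correlation function, and return for the moment to a general $D$.
Its sum over the band is
\[
c_K(t)=\langle w(t)\cdot w(0)\rangle
=\sum_k\psi(|k|/K)^2\,\E\big[u_k(t)\cdot u_{-k}(0)\big].
\]
\emph{Assume (\ref{mu}). Let $\delta$ satisfy (\ref{env}) at $q=K$, and be large
enough that $\delta\ge\nu K$ and $g\equiv\epsilon_K/(K\delta^3)\le1$. There is
$\gamma_0>0$, depending only on $\mu$ and $\kappa$, such that if
$\delta/U\le\gamma_0\min\{g,(\epsilon_K/\Pi)^{1/2}\}$, then}
\begin{equation}
\frac{c_K(t)}{c_K(0)}\le1-\gamma_0g^2\qquad\text{at}\quad
t=\frac{\sqrt{\mu/2}}{KU}.
\label{drop}
\end{equation}

The mechanism is that the force keeps creating structure along the direction of the
local velocity, and sweeping carries this structure past the observer. In the proof,
constants may depend on $\mu$ and $\kappa$, but not on a small number $\gamma$ to
be chosen at the end. Take $\gamma_0\le\gamma^2$, and put
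\[
T=\frac{\gamma g}{K\delta},\qquad\sigma=(\epsilon_KT)^{1/2}=\sqrt\gamma\,g\delta .
\]
Then $t\le\gamma T$. The right side of (\ref{env}) multiplied by $q^2$ is
nondecreasing in $q$, so $\min(U,K\delta/q)$ is an envelope. For this envelope
$\rho T\le2\sqrt\gamma\,\sigma$ and $A\lesssim UK\delta$.

Write $f^*(x)=\sup_{|r|\le2/K}|f(x+r)|$. If $f$ has wavenumbers at most $6K$, as
$R$, $\nabla v$ and $\nabla w$ do, then $\|f^*\|_p\lesssim\|f\|_p$. This follows by
writing $f$ as its own convolution with a Schwartz kernel of width $1/K$ and taking
the supremum inside the integral.

Let $r=tu^0(y)$. By (\ref{mu}) and Chebyshev's inequality, the event
$\Omega=\{\mu^{3/2}/\sqrt2\le K|r|\le1\}$ has probability at least $\mu/2$. We
evaluate (\ref{weq}) along $X_s+r$ and along $X_s$, and subtract. On $\Omega$ this
gives
\begin{gather}
w(X_T+r,T)-w(X_T,T)=Y+E_1,\label{incr}\\
Y=w^0(y+r)-w^0(y)+\sum_k\psi(|k|/K)(e^{ik\cdot r}-1)\int_0^Te^{ik\cdot X_s}dW_k(s),
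\nonumber\\
|E_1|\le\int_0^T\big[2R^*+K^{-1}(\nabla v)^*(\nabla w)^*\big](X_s,s)\,ds .\nonumber
\end{gather}
Thus $\|E_1\mathbf 1_\Omega\|_1\lesssim\rho T\lesssim\sqrt\gamma\,\sigma$.

The martingale in $Y$ has quadratic covariation matrix
$T\sum_k\psi^2|e^{ik\cdot r}-1|^2DP$, which does not involve the trajectory. By
L\'evy's theorem, $Y$ is Gaussian given $\mathcal F_0$ and $y$. On $\Omega$ we have
$|k\cdot r|\le2$ for $k\in\Sh$, so the trace of this matrix is
$\gtrsim\sigma^2K^{-3}\sum_{k\in\Sh}(k\cdot r)^2\gtrsim\sigma^2$. Some component of
$Y$ therefore has a conditional density $\lesssim1/\sigma$. Hence there is
$\alpha=\alpha(\mu,\kappa)>0$ such that
\begin{equation}
{\rm Prob}(\Omega\cap\{|Y|\ge2\alpha\sigma\})\ge\mu/4 .
\label{anti}
\end{equation}

Next we convert the spatial increment (\ref{incr}) into a temporal one. Put
$x=X_{T+t}(y)=X_T+r+r'$. Then
\begin{gather*}
w(x,T)-w(x,T+t)=Y+E_1+E_2-E_3,\\
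E_2=w(x,T)-w(X_T+r,T),\qquad E_3=w(X_{T+t},T+t)-w(X_T,T).
\end{gather*}
By (\ref{wlag}), $\|E_3\|_1\lesssim\rho t+(\epsilon_Kt)^{1/2}
\lesssim\sqrt\gamma\,\sigma$. The vector $r'$ is the integral of (\ref{vlag}) over
$[T,T+t]$. The hypothesis on $\delta/U$ therefore gives
\[
K\|r'\|_1\lesssim\big[\delta+AT+(\Pi T)^{1/2}\big]/U\lesssim\gamma g .
\]
On $\Omega$, if $K|r'|\le1$, we have $|E_2|\le|r'|(\nabla w)^*(X_T,T)$, and
$\|(\nabla w)^*\|_1\lesssim K\delta$.

Apply Markov's inequality to $E_1\mathbf 1_\Omega$, $E_3$, $r'$ and
$(\nabla w)^*(X_T,T)$. For small $\gamma$ we find that
$|E_1|+|E_2|+|E_3|\lesssim\sqrt\gamma\,\sigma$ on $\Omega$, outside an event of
probability $\mu/8$. Fix $\gamma$ so that this sum is at most $\alpha\sigma$. By
(\ref{anti}), the temporal increment at $x$ is then at least $\alpha\sigma$ with
probability at least $\mu/8$. Since $y\mapsto x$ preserves volume,
\[
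2\,[c_K(0)-c_K(t)]=\|w(T+t)-w(T)\|_2^2\ge\mu\alpha^2\gamma g^2\delta^2/8 .
\]
As $c_K(0)\le4\delta^2$, this proves (\ref{drop}).

Consider again the forcing of Ref.~\cite{sain}, with $1\ll K\le{\rm Re}^{3/4}$.
Suppose that the energy spectrum is $O(k^{-5/3})$ uniformly in ${\rm Re}$, as it is
in the one-loop theory. Then $U$ is bounded, so (\ref{mu}) holds, and we may take
$\delta\asymp K^{-1/3}$, which gives $g\asymp1$. By (\ref{drop}), the normalised
correlation falls by a fixed amount at a time for which $tK^{2/3}\to0$. It cannot
converge uniformly to a continuous function of $tK^{2/3}$. Thus the spectrum and the
data collapse predicted at one loop cannot both be true.

Two weaker hypotheses give weaker bounds. If the spectrum carries the factor
$(\ln k)^{2/3}$ suggested by the growing energy flux, the fall is
$\gtrsim(\ln K)^{-2}$. This still excludes a collapse, with power-law accuracy, onto
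a H\"older continuous function of $tK^{2/3}$. If we assume only (\ref{energy}) and
that $U$ stays bounded, we may take $K=k_d$ and $\delta\asymp\Gamma/K$. The fall is
then $\gtrsim(\ln{\rm Re})^{-2}$.

Equation (\ref{visc}) also suggests why a one-loop theory oscillates. This
paragraph is an interpretation and is not part of the proofs. At frequencies of
order $|k|U$, the large scales contribute $i\langle(k\cdot u)^2\rangle/\omega$ to the
one-loop value of $|k|^2S$. This is the first term of (\ref{visc}) at large
$\omega$. It would be the whole answer if $k\cdot u$ took only two opposite values,
and $G$ would then be a cosine. The truncation therefore produces oscillations
whatever the true distribution of $u$, as in Kraichnan's random oscillator
\cite{kr61}. The effective viscosity is indeed complex, as Sain proposed, but this
is so even for a Gaussian $\varphi$, which does not oscillate.

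The results have the following limits. The bound (\ref{main}) is an average over a
shell and over time, and it requires random forcing in that shell. We have not
determined $\varphi$, so we do not claim that it changes sign. For the correlation
function we have proved a bound and not its full shape. The oscillations in the
simulation of Ref.~\cite{sain} occurred in unforced modes, at low Reynolds number
and over many turnover times. Our results neither confirm nor exclude them.

In conclusion, on the sweeping time scale the response function of the randomly
forced 3-D NS equation is asymptotically the characteristic function of the one-point
velocity, and the same distribution determines the complex effective viscosity. In a
window that overlaps the inertial range, this follows from the equation of motion and
the energy inequality alone. Under a Kolmogorov bound on the spectrum, neither the
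Eulerian response nor the Eulerian correlation function collapses with $z=2/3$.

\end{document}
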